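# Online Linear Programming with Small Budgets: A Square-Root Law for Sparse Columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online linear programs in which each request offers a menu of columns, one column must be chosen immediately, and the requests arrive in random order. With $m$ resources of budget $B$, near-optimal algorithms are known when $B\gg\log m$. We ask by what factor the budgets must be exceeded without this condition. If every column has at most $d\le\exp((\ln m)^{1/6})$ nonzero entries, we show that a factor $O(1+\sqrt{\log m\log(2d)/B})$ suffices. A worst-case example shows that this is optimal for every fixed $d$ and every $B$. In particular, random-order routing on paths of bounded length has competitive ratio $\Theta(\sqrt{\log m})$. The algorithm is obtained through the minimax theorem and is not computationally efficient.

## 1. Introduction

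A network operator routes each call before seeing the next one, and a data center places its jobs in the same way. Such problems are linear programs whose columns are revealed over time. Agrawal, Wang and Ye (2014) showed that when the columns come in random order and the budgets are large, an online algorithm can do almost as well as an offline one. With $m$ resources and smallest budget $B$, they proved that a relative loss of order $\sqrt{\log m/B}$ is unavoidable, and later work matched this bound. That theory stops at $B\approx\log m$. In this paper we ask what happens below that point when no request may be refused.

There are $n$ requests. Request $j$ has a finite menu $A_j\subset[0,1]^m$ of columns, each with at most $d$ nonzero entries. The offline problem is to find $x\ge0$ with

$$
\sum_{j=1}^n\sum_{a\in A_j}x_{ja}\,a_i\le B\quad(i=1,\dots,m),\qquad \sum_{a\in A_j}x_{ja}=1\quad(j=1,\dots,n). \tag{1}
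$$

Here $B\ge1$. Unequal budgets reduce to this form by scaling the rows down to the smallest budget. In the online problem the menus are revealed one at a time, and one column must be chosen from each when it appears. The *load* of a resource is the sum of the chosen entries in its row.

**Assumption 1.** The menus are fixed by an adversary and arrive in uniformly random order.

**Assumption 2.** The program (1) is feasible. The algorithm knows $m$, $d$, $B$ and an upper bound $\bar n$ on $n$.

The first assumption is the usual random permutation model. None of our guarantees depends on $\bar n$, and Section 5 removes the knowledge of $B$.

**Definition 1.** An algorithm has *overload factor* $\alpha$ if, on every such input, all loads are at most $\alpha B$ with probability at least $1-1/m$.

Throughout, we write $y=(\ln m)/B$.

### 1.1. Specific applications

**Online routing.** The resources are edges, and a menu lists the paths of at most $d$ edges that can carry a call. Every call must be routed, and the goal is low congestion.

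**Online scheduling.** A job may run in several configurations, each using up to $d$ processors, memory banks or links. The case $d=1$ is makespan minimization on unrelated machines.

### 1.2. Key ideas and main results

When $d\ge2$ the resources are complements: raising one price can lower the demand for another resource. Prices learned from a growing sample therefore need not move in one direction, and we do not try to learn them. We use the minimax theorem to pass to a random instance with a known prior. We then learn, for each request, the posterior distribution of the column that an offline solution gives it.

This posterior can be controlled in both directions of time. It depends only on the *set* of requests seen so far, so when time runs backward, the columns drawn from it are spread evenly. When time runs forward, it is a martingale.

Our algorithm serves most requests with a single draw from the posterior. If the draw meets a heavily used resource, the request instead takes the cheapest of a long list of draws, at prices exponential in the load. The backward property shows that few such requests can influence any one resource. The forward property shows that the posterior seldom moves to columns cheaper than the one chosen. Together they give our main result.

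**Theorem 1.** *For every $B\ge1$ and $d\le\exp((\ln m)^{1/6})$, there is an online algorithm with overload factor*
$$O\left(1+\sqrt{\frac{\ln m\,\ln(2d)}{B}}\right).$$

The next theorem shows that the dependence on $m$ and $B$ is right, and that some dependence on $d$ is necessary.

**Theorem 2.** *Every online algorithm, even one that knows $n$, has overload factor*
$$\Omega\left(1+\sqrt y+\min\left\{\ln d,\ \frac{y}{\ln(2+y)}\right\}\right).$$

Thus for every fixed $d$ the optimal factor is $\Theta(1+\sqrt{\log m/B})$, however small the budgets are. Sparsity is essential, because for unrestricted columns Theorem 2 and Proposition 1 below give the larger value $\Theta(1+y/\ln(2+y))$.

**Corollary 1.** *Suppose the entries are arbitrary nonnegative numbers and the goal is to minimize the maximum load. For $d\le\exp((\ln m)^{1/6})$, there is an algorithm whose expected maximum load in random order is $O(\sqrt{\ln m\ln(2d)})$ times the offline optimum.*

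These results have two limitations. The algorithms use a worst-case prior, so they are finite procedures but not efficient ones. Also, for growing $d$ our upper and lower bounds differ by a factor of up to $\sqrt{\ln d}$.

### 1.3. Related work

For packing programs, where requests may be refused, the optimal large-budget guarantee was obtained by Kesselheim et al. (2018), Gupta and Molinaro (2016), and Agrawal and Devanur (2015). Kesselheim et al. also handle small budgets and sparse columns, by refusing the requests that do not fit. Our Lemma 1(b) follows their use of exchangeability.

For the form (1), Gupta and Molinaro obtain a factor $1+\epsilon$ when $B=\Omega(\epsilon^{-2}\log m)$. In adversarial order the optimal ratio for routing and for unrelated machines is $\Theta(\log m)$ (Azar et al. 1995, Aspnes et al. 1997).

The closest work is by Im et al. (2024), who treat $d=1$ and $B=1$ in random order. They prove an upper bound of $O(\log m/\log\log m)$ and a lower bound of $\Omega(\sqrt{\log m})$. We know of no better published upper bound for any $d$. Our warm-up phase uses their potential argument, and our first lower bound borrows the geometric multiplicities of their construction.

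| | Columns | Budgets | Factor |
|---|---|---|---|
| Aspnes et al. (1997) | paths, or $d=1$ | any | $O(\log m)$ |
| Gupta and Molinaro (2016) | any | $\Omega(\epsilon^{-2}\log m)$ | $1+\epsilon$ |
| Im et al. (2024) | $d=1$ | $B=1$ | $O(\log m/\log\log m)$, $\Omega(\sqrt{\log m})$ |
| This paper | any fixed $d$ | any | $\Theta(1+\sqrt{\log m/B})$ |
| This paper | $d\le\exp((\ln m)^{1/6})$ | any | $O(1+\sqrt{\log m\log(2d)/B})$ |

*Table 1. Comparison with earlier results.*

Kesselheim, Molinaro, Patton and Singla (2026) combine the minimax theorem with the posterior of the offline optimum to design algorithms for adversarial order. We take this starting point from them. Passing overflowing requests to a second algorithm appears in the online rounding of Lattanzi et al. (2020). Lemma 4 is a witness argument of the kind used for balanced allocations (Vöcking 2003). The distance weights in Lemma 8 are inspired by the graph decompositions of Miller et al. (2013).

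### 1.4. Organization

Section 2 introduces the posterior and analyzes a simpler algorithm with a weaker guarantee. Section 3 proves Theorem 1, and Section 4 proves Theorem 2. Section 5 gives extensions, including Corollary 1, and Section 6 concludes. Two supporting proofs are in the appendix.

We assume that $m$ exceeds a large constant, which is harmless because of the $O(\log m)$ bound recalled in Section 5.1. "With high probability" means with probability $1-O(m^{-3})$.

## 2. One-draw Algorithm

Round every entry down to a multiple of $1/\bar n$. This preserves feasibility and sparsity, and it understates each load by at most $1\le B$. There are now finitely many instances and finitely many deterministic algorithms. By von Neumann's minimax theorem, it suffices to give, for each prior distribution over feasible instances, an algorithm that knows the prior and fails with probability at most $1/m$.

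Fix a prior and let $I$ be the random instance. Let $x^I$ be a solution of (1) for $I$, averaged so that it treats identical menus alike. We name each request by its arrival time. Let $\mathcal F_\tau$ denote everything the algorithm has seen and drawn up to time $\tau$. For $t\le\tau$ define
$$\pi_t^\tau=\mathbb E[x^I_t\mid\mathcal F_\tau],$$
which is a probability distribution on the menu of request $t$.

At every time $t$, our algorithms draw a fixed number of independent columns $a_t^0,a_t^1,\dots$ from $\pi^t_t$, whether or not they use them. Let $\mathcal G_t$ consist of $I$ together with all arrivals and draws after time $t$.

**Lemma 1.** *(a) The process $(\pi_t^\tau)_{\tau\ge t}$ is a martingale, and for all $i$ and $\tau$,*
$$\sum_{t\le\tau}\mathbb E_{a\sim\pi_t^\tau}[a_i]\le B.$$
*(b) Each column drawn at time $t$ satisfies $\mathbb E[a^l_{t,i}\mid\mathcal G_t]\le B/t$.*

**Proof.** Part (a) follows from the definition and the feasibility of $x^I$.

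Under any instance, the likelihood of the first $\tau$ arrivals depends only on their multiset. Hence $\pi_t^\tau$ is a function of this multiset and the menu of request $t$. In particular, the draws after time $t$ reveal nothing about the order of the first $t$ requests. Given $\mathcal G_t$, request $t$ is therefore uniform in a known multiset of size $t$. So the expectation in (b) is $1/t$ times the sum in (a) at $\tau=t$. □

The bound $B/t$ is weak for small $t$, so the earliest requests are served greedily. The algorithm has a parameter $k\ge1$.

**Algorithm ODA (One-draw Algorithm).**

1. *Warm-up.* Choose the column that least increases $\Phi=\sum_i e^{k\cdot\mathrm{load}_i}$. Stop just before the first request for which this choice would raise a load above $(4\ln m+B)/k$.
2. *Main phase.* Serve every remaining request $t$ with $a_t^0$.

**Proposition 1.** *For arbitrary columns, ODA with $k=1+\frac12\ln(1+y)$ has overload factor $O(1+y/\ln(2+y))$.*

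### 2.1. Overload Analysis

Let $t_0=\lfloor e^{-k}n/2\rfloor$.

**Lemma 2.** *With high probability, the warm-up serves the first $t_0$ requests.*

**Proof.** Condition on $I$ and run the greedy rule without stopping. For $t\le t_0$, request $t$ is uniform among at least $n/2$ remaining requests. The greedy column does at least as well as a column drawn from $x_t^I$, and $e^{ka}-1\le e^ka$ for $a\in[0,1]$. Hence
$$\mathbb E\Phi_t\le(1+2Be^k/n)\,\mathbb E\Phi_{t-1},$$
which gives $\mathbb E\Phi_{t_0}\le me^B$. A load above the threshold would make $\Phi>m^4e^B$, so Markov's inequality finishes the proof. □

We have $\sum_{t=t_0+1}^n1/t\le1+\ln(2e^k)\le3k$. Suppose $Z_t\in[0,1]$ is a function of the draws at time $t$, with $\mathbb E[Z_t\mid\mathcal G_t]\le\beta/t$. Conditioning backward in time gives $\mathbb E\exp(\lambda\sum_{t>t_0}Z_t)\le\exp(3\beta k(e^\lambda-1))$ for $\lambda>0$. Thus, with probability at least $1-m^{-4}$,

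$$
\sum_{t>t_0}Z_t\le\frac{3\beta k(e^\lambda-1)+4\ln m}{\lambda}. \tag{2}
$$

**Proof of Proposition 1.** Apply (2) to $Z_t=a^0_{t,i}$, with $\beta=B$ and $\lambda=k$. By Lemma 2, with high probability every load is at most
$$(8\ln m+B)/k+3Be^k=O\big(B(1+y/\ln(2+y))\big).\qquad\square$$

## 3. List Algorithm

The warm-up costs about $y/k$ in the overload factor, and the main phase costs about $k$ on an average resource. This suggests $k\approx\sqrt y$. However, some resources receive far more than their average under ODA. We now divert the requests that would cause this.

Let $g=\lceil2\log_2(4d)\rceil$. If $g>y$, Proposition 1 already implies Theorem 1. So assume $g\le y$, and set
$$k=\sqrt{gy},\qquad h=Bk,\qquad D=\lceil e^{h/g}\rceil,\qquad\theta=\frac1{dy^3},\qquad N_0=10By^2,\qquad N=200Bdy^3.$$

Then $4\le g\le k\le y$ and $h\le\ln m$. Each of $B$, $d$, $y$, $N_0$, $1/\theta$ and $200\ln m$ is at most $N$. The restriction on $d$ gives $\ln N=O((\ln m)^{1/6})$ and $\ln D=\Omega((\ln m)^{5/12})$. Therefore

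$$
D\ge N^{C\ln N}\quad\text{for any constant }C,\text{ once }m\text{ is large.} \tag{3}
$$

For a column $a$, let $\hat a$ be the result of replacing all entries that are at most $\theta$ by zero.

**Algorithm LA (List Algorithm).** Run the warm-up of ODA. For each remaining request $t$, use the draws $a^0_t,\dots,a^D_t$ as follows.

1. Call a resource *saturated* if the first draws of the earlier main-phase requests total at least $25h$ on it. If $a_t^0$ has no entry above $1/y$ on a saturated resource, serve $t$ with $a_t^0$.
2. Otherwise $t$ is *diverted*, and one such saturated resource is named its *home*. Let $L_i$ be the sum of $\hat a_i$ over the columns given to earlier diverted requests, and set the price $v_i=e^{L_i/(512B)}-1$. Serve $t$ with a column among $a_t^1,\dots,a_t^D$ that minimizes $v\cdot\hat a$.

### 3.1. Overload Analysis

We show that every load is $O(h)$. The warm-up contributes at most $(4\ln m+B)/k\le5h$. We work on the event of Lemma 2, so the main phase begins after $t_0$.

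**Lemma 3.** *With high probability, the main-phase requests that are not diverted put load $O(h)$ on each resource $i$, and at most $N_0$ times $t>t_0$ have $a_{t,i}^0>1/y$.*

**Proof.** Inequality (2) with $\lambda=1$ gives $\sum_{t>t_0}a^0_{t,i}\le6h+4\ln m\le10By$. This proves the second claim.

By the saturation rule, entries above $1/y$ contribute at most $25h+1$. For the other entries, apply (2) to $Z_t=y\,a^0_{t,i}\mathbf 1\{a^0_{t,i}\le1/y\}$ with $\beta=By$ and $\lambda=1$. Their sum is at most $6h+4B$. □

We next bound the number of diverted requests that can influence a resource. For the analysis only, add to the draws at time $t$ an independent uniform variable $U_t\in(0,1)$. Say that $t$ *touches* $i$ if $a^l_{t,i}>\theta U_t$ for some $l\ge1$. In particular, $t$ touches $i$ whenever $\hat a^l_{t,i}>0$ for some $l\geq 1$.

Let $X_0(u)$ be the set of diverted requests that touch resource $u$. Obtain $X_{j+1}(u)$ from $X_j(u)$ by adding every diverted request that touches a resource also touched by a *later* request in $X_j(u)$.

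**Lemma 4.** *With high probability, $|X_j(u)|\le N2^{j/2}$ for all $u$ and $j$.*

The proof, in Appendix A.1, runs backward in time. Each diverted request needs a saturated home, which is unlikely. One column can help to saturate $d$ homes at once, and this is the source of the factor $\ln(2d)$ in Theorem 1.

**Lemma 5.** *With high probability, the entries of diverted requests that are at most $\theta$ contribute at most $400B$ to each load.*

**Proof.** Condition on everything except the variables $U_t$. A diverted request whose chosen column has $a_u\le\theta$ touches $u$ with probability at least $a_u/\theta$, independently of the others. If these entries sum to more than $2\theta N=400B$, the Chernoff bound gives $P(|X_0(u)|\le N)\le e^{-N/4}\le m^{-4}$. Now use Lemma 4. □

It remains to bound the sums $L_i$, and for this we run time forward. For a diverted request $t$, let $v(t)$ be the prices it faces and let $\hat a_t$ be its chosen column after truncation. Define
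$$K_t=\{i:\ v_i(t)>0\text{ and }\hat a^l_{t,i}>0\text{ for some }l\ge1\}.$$

Call a column $a$ in its menu *cheap* if
$$\sum_{i\in K_t}v_i(t)\,\hat a_i<v(t)\cdot\hat a_t.$$
Let $\sigma_t(\tau)$ be the mass that $\pi_t^\tau$ gives to the cheap columns. By Lemma 1(a), this is a martingale in $\tau\ge t$. We say that $t$ is *released* at the first time $\tau$ with $\sigma_t(\tau)>1/2$.

Two diverted requests are *adjacent* if their sets $K_t\cup\operatorname{supp}\hat a_t$ intersect. Put $\Delta=3dN^2$. Call a time *regular* if the diverted requests up to that time satisfy the following conditions:

- There are at most $mN_0$ of them.
- Each is adjacent to at most $\Delta$ of the others.
- Each has $\sigma_t(t)\le2D^{-1/2}$.

**Lemma 6.** *With high probability, every time is regular.*

The proof is in Appendix A.2.

A release can free capacity that the posterior had reserved for a request, and this allows prices to grow. We count successive releases by a rank. Let $R=\lceil\log_2(2N^2)\rceil$. The *rank* $\rho(t)$ of a diverted request is the largest of the following numbers:

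- $0$;
- $\rho(t')-1$, for each earlier request $t'$ adjacent to $t$;
- $\rho(t')+1$, for each earlier request $t'$ that is released by time $t$ and is joined to $t$ by a path of at most $2R$ adjacencies among requests that have arrived by time $t$.

**Lemma 7.** *With high probability, every rank is at most $20k$.*

**Proof.** Put $\lambda=D^{1/4}$. Let $\Psi=\sum_t\lambda^{\rho(t)}$, where the sum is over diverted requests that arrive at regular times. Among these requests, each has at most $\Delta$ neighbors and at most $\Delta^{2R+1}$ others within distance $2R$. The definition of rank gives
$$\Psi\le mN_0+\frac\Delta\lambda\Psi+\lambda\Delta^{2R+1}\sum_t\lambda^{\rho(t)}\mathbf 1\{t\text{ is ever released}\}.$$

Both $\rho(t)$ and the regularity of time $t$ are determined by $\mathcal F_t$. By Doob's maximal inequality, a request that arrives at a regular time is released with conditional probability at most $4D^{-1/2}=4/\lambda^2$. Hence, by (3),
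$$\mathbb E\Psi\le mN_0+\frac{5\Delta^{2R+1}}{\lambda}\,\mathbb E\Psi\le mN_0+\tfrac12\mathbb E\Psi.$$

So $\mathbb E\Psi\le2mN_0$, and $\Psi\le m^5$ with high probability. Together with Lemma 6, this bounds every rank by $20\ln m/\ln D\le20gy/k=20k$. □

The next lemma shows that the requests of one rank can be compared with what is nearly a single feasible solution. They may be released at different times, so no one posterior serves them all. We therefore average over several.

**Lemma 8.** *Suppose every time is regular, and let $Q$ be a set of at most $N^2$ diverted requests. There are vectors $z_t\ge0$, for $t\in Q$, such that*

$$
\sum_{i\in K_t}v_i(t)z_{t,i}\ge v(t)\cdot\hat a_t\quad\text{for every }t\in Q, \tag{4}
$$

$$
\sum_{t\in Q:\ \rho(t)=r,\ i\in K_t}z_{t,i}\le16B\quad\text{for every }i\text{ and }r. \tag{5}
$$

**Proof.** Fix $r$, and let $Q_r$ be the set of requests in $Q$ of rank $r$. Measure distances in the adjacency graph induced on $Q_r$. For $f\in Q_r$, let $\tau_f$ be the last arrival among the requests within distance $R$ of $f$.

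No request $t$ in this ball is released by time $\tau_f$. For $t=\tau_f$ this follows from regularity. Any other $t$ is joined to $\tau_f$ by a path of length at most $2R$ inside the ball, so its release would force $\rho(\tau_f)\ge r+1$.

Write $\mu_t^f$ for the mean of $\hat a$ under $\pi_t^{\tau_f}$. At least half of this distribution is on columns that are not cheap for $t$. Hence

$$
\sum_{i\in K_t}v_i(t)\mu^f_{t,i}\ge\tfrac12\,v(t)\cdot\hat a_t\quad\text{whenever }\operatorname{dist}(t,f)\le R. \tag{6}
$$

Now define
$$S_t=\sum_{f\in Q_r}2^{-\operatorname{dist}(t,f)},\qquad z_t=\frac4{S_t}\sum_{f:\ \operatorname{dist}(t,f)\le R}2^{-\operatorname{dist}(t,f)}\mu_t^f.$$
The terms of $S_t$ at distance more than $R$ sum to at most $N^22^{-R}\le1/2\le S_t/2$. So (6) implies (4).

The requests in the sum (5) are pairwise adjacent. Fix one of them, $t_1$. For each of the others,
$$2^{-\operatorname{dist}(t,f)}/S_t\le4\cdot2^{-\operatorname{dist}(t_1,f)}/S_{t_1}.$$
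The sum in (5) is therefore at most
$$16\sum_{f\in Q_r}\frac{2^{-\operatorname{dist}(t_1,f)}}{S_{t_1}}\sum_{t:\ \operatorname{dist}(t,f)\le R}\mu^f_{t,i}.$$
Each inner sum uses the posterior at the single time $\tau_f$, so it is at most $B$ by Lemma 1(a). □

**Proof of Theorem 1.** Assume the events of Lemmas 2–7. Let $\delta_{t,i}$ be the increase in $v_i$ caused by a diverted request $t$, and let $\delta_t=\sum_i\delta_{t,i}$. Since $e^x-1\le2x$ on $[0,1]$,
$$\delta_t\le\frac{d+v(t)\cdot\hat a_t}{256B}.$$

Define
$$Z_j(u)=\sum_{t\in X_j(u)}2^{-\rho(t)}\delta_t,\qquad\ell=\lceil\log_2(2N)\rceil.$$
For $j\le\ell$, Lemma 4 gives $|X_j(u)|\le N^2$, so Lemma 8 applies to $Q=X_j(u)$.

In (4), substitute $v_i(t)=\sum_{t'<t}\delta_{t',i}$. If $t\in X_j(u)$, $i\in K_t$, $t'<t$ and $\delta_{t',i}>0$, then $t'\in X_{j+1}(u)$. Moreover $t'$ is adjacent to $t$, so $\rho(t)\ge\rho(t')-1$. Exchanging the order of summation and using (5),
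$$\sum_{t\in X_j(u)}2^{-\rho(t)}\,v(t)\cdot\hat a_t\le\sum_{t'\in X_{j+1}(u)}\delta_{t'}\sum_{r\ge\rho(t')-1}16B\,2^{-r}=64B\,Z_{j+1}(u).$$
It follows that

$$
Z_j(u)\le\frac{dN2^{j/2}}{256B}+\frac14Z_{j+1}(u). \tag{7}
$$

Let $Z^*=\max_uZ_0(u)$. Every request with $\delta_t>0$ lies in some $X_0(u')$, so $Z_\ell(u)\le N2^{\ell/2}Z^*$. Iterating (7) up to $j=\ell-1$ gives
$$Z^*\le\frac{dN}{128B}+4^{-\ell}N2^{\ell/2}Z^*\le\frac{dN}{128B}+\frac{Z^*}2.$$
Hence $Z^*\le4d^2y^3$.

By Lemma 7, the final price of each resource $u$ is at most $2^{20k}Z^*$. Since $\ln d\le g\le k$ and $\ln y\le k$,
$$L_u\le512B\ln\left(1+2^{20k}\cdot4d^2y^3\right)=O(Bk).$$

Adding the warm-up and the contributions bounded in Lemmas 3 and 5, every load is $O(Bk)=O(B\sqrt{y\ln(2d)})$. The total failure probability is $O(m^{-3})\le1/m$. □

## 4. Worst-case Bound for any Algorithm

We prove Theorem 2 with two random instances. Each forces a large load with probability at least $1/3$ against any deterministic algorithm. By averaging, every randomized algorithm then fails with this probability on some fixed instance.

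We may take $B$ to be an integer, and the bound $\Omega(1)$ is trivial. We generate the order by giving each request an independent uniform arrival time in $[0,1]$.

**The bound $\sqrt y$.** Fix an integer $s\ge1$. Let $\tau_q=2^{q-s-1}$ for $0\le q\le s$, and set
$$r_q=B/\tau_q,\qquad V=2\cdot8^{Bs},\qquad M=10Vs^2Br_1\tau_1^{-B}.$$

A block of level $0$ is a single resource, called its *leader*. A block of level $q$ consists of $M$ blocks of level $q-1$ and $r_q$ new resources, called *hubs*. One of the $M$ leaders, chosen uniformly at random, is promoted to lead the new block.

Each level-$q$ request names one of these $M$ leaders and one hub, and puts a unit load on either of them. The promoted leader has $r_q$ requests, one for each hub. Each other leader has $B$ requests, for a uniformly random set of $B$ hubs.

The instance consists of $V$ disjoint blocks of level $s$. It is feasible: send the requests of promoted leaders to their hubs, and keep all other requests on their leaders. It has $d=1$ and at most $V(M+r_1)^s=2^{O(Bs^2)}$ resources.

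Call the leader of a level-$s$ block *unlucky* if, for every $q$, exactly $B$ of its level-$q$ requests arrive by time $\tau_q$, and all of these arrive after $\tau_{q-1}$. At each level this has probability
$$\binom{r_q}{B}(\tau_q/2)^B(1-\tau_q)^{r_q-B}\ge8^{-B}.$$
So some leader is unlucky with probability at least $1-e^{-2}$.

**Claim 1.** *Fix a level-$q$ block and condition on all promotions at higher levels. The probability that the following all hold at time $\tau_q$ is at most $\tau_q^{-B}r_qsB/M$:*

- *Exactly $B$ of its leader's level-$q$ requests have arrived, and none of its leader's higher-level requests has.*
- *One of these $B$ requests was sent to a hub.*
- *Every hub of the block has load less than $sB$.*

**Proof.** Condition also on everything except this block's promotion and its level-$q$ requests. We may assume that no higher-level request of its leader arrives by $\tau_q$. The other arrivals up to $\tau_q$ then do not depend on which candidate is promoted.

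Consider a null experiment in which all $M$ candidates receive the requests of a leader that is not promoted. In it, all $B$ requests of candidate $j$ arrive by $\tau_q$ with probability $\tau_q^B$. Given this event, the input up to $\tau_q$ has the same law as the true input, given that $j$ is promoted and has exactly $B$ arrivals by $\tau_q$.

So, given that $j$ is promoted, the probability in the claim is at most $\tau_q^{-B}$ times the null probability that $j$ uses a hub by time $\tau_q$ while all hub loads stay below $sB$. At most $r_qsB$ candidates can do so in any run. Averaging over $j$ proves the claim. □

Apply the claim to the $Vs$ blocks that are led by the $V$ top leaders. By the choice of $M$, with probability at least $9/10$ none of these events occurs. In that case either some hub has load at least $sB$, or every unlucky leader serves $sB$ requests itself. Taking $s=\Theta(\sqrt y)$ gives the first bound.

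**The bound in terms of $d$.** Let $z\ge1$ be an integer with $2^z\le2d$. A gadget has one resource for each binary string of length $z$, and a hidden uniformly random string $\omega$. For $q=1,\dots,z$, group $q$ consists of $B$ copies of a request with two columns. They are the indicator vectors of the strings with prefix $\omega_1\cdots\omega_{q-1}0$ and with prefix $\omega_1\cdots\omega_{q-1}1$. Always choosing the column that disagrees with $\omega_q$ is feasible.

The groups of a gadget arrive in order with probability at least $z^{-zB}$. Take $2z^{zB}$ disjoint gadgets. With probability at least $1-e^{-2}$ one of them arrives in order, and we consider the first such gadget.

Its group $q$ is served before anything depends on $\omega_q$. So the column chosen for at least half of that group contains the resource $\omega$ with conditional probability $1/2$. Hence $\omega$ receives load at least $zB/4$ with probability at least $1/2$.

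The instance has $\exp(O(zB\ln(z+1)))$ resources, so we may take $z=\Theta(\min\{\ln d,\ y/\ln(2+y)\})$. This completes the proof of Theorem 2. □

## 5. Extensions

### 5.1. Minimizing the maximum load

We prove Corollary 1. Call a set of requests *$\lambda$-feasible* if (1) is feasible with budgets $\lambda$, using only columns whose entries are at most $\lambda$.

We first recall the rule of Aspnes et al. (1997). On a $\lambda$-feasible input in any order, choose among these columns the one that least increases $\Phi=\sum_ie^{\mathrm{load}_i/(4\lambda)}$. Comparison with a feasible solution shows that the increments sum to at most half the final value of $\Phi$. So $\Phi\le2m$, and all loads are $O(\lambda\ln m)$.

For each power of two $\lambda$, simulate the algorithm of Theorem 1, with entries divided by $\lambda$ and $B=1$, for as long as the input remains $\lambda$-feasible. Given the set of requests this copy receives, their order is uniform, so Theorem 1 applies.

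If the copy is about to exceed its guarantee, hand the request to the greedy rule above. This happens with probability at most $1/m$. The expected maximum load of the copy is therefore $O(\lambda\sqrt{\ln m\ln(2d)})$.

Serve each request as the copy with the smallest currently feasible $\lambda$ does. A request with a zero column simply takes it. Only values of $\lambda$ below twice the optimum are used, and summing the geometric series proves the corollary. □

### 5.2. Independent arrivals

If the requests are drawn independently from an unknown distribution, their order is uniform given their multiset. Corollary 1 therefore holds in that model as well, relative to the optimum in hindsight.

## 6. Conclusions

The quantity $\sqrt{\log m/B}$, which governs online linear programming with large budgets, also governs it with small budgets when the columns have bounded sparsity. The proof needs no monotonicity of prices. It uses only that the posterior of a feasible solution is a martingale and does not depend on the order of past arrivals.

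Two questions remain. The first is whether the same guarantee can be achieved in polynomial time. The second is whether the dependence on $d$ is multiplicative, as in Theorem 1, or additive, as in Theorem 2.

## Appendix A. Supporting lemmas for Section 3

### A.1. Proof of Lemma 4

A *search* from $u$ visits the times $t=n,n-1,\dots,t_0+1$ and keeps sets of resources $H'\subseteq H$ and $W$. Initially $H$ is empty and $W=\{u\}$. At time $t$ it takes three steps.

1. It scores $\max_{i\in H'}a^0_{t,i}$, or zero if $H'$ is empty.
2. If $t$ touches a resource in $W$, it may add to $H$ one new resource $i$ with $a^0_{t,i}>1/y$. It may then also add $i$ to $H'$.
3. If $a^0_{t,i}>1/y$ for some $i\in H$, it adds to $W$ all resources that $t$ touches.

Different choices in step 2 give different searches. We discard a search once $|W|>Dd(1+N_0|H|)$. A request touches at most $Dd$ resources, so on the event of Lemma 3 no search is discarded.

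**Bounding the score.** Let $\eta=2edB/(\theta D^2)$. Give each search that is not discarded the weight
$$D^{-3|H|}\exp\Big(\text{total score}-\sum_t\frac{2B|H'_t|+\eta|W_t|}{t}\Big),$$
where $H'_t$ and $W_t$ are its sets on reaching time $t$, and the sum is over the times visited so far.

By Lemma 1(b), given $\mathcal G_t$, request $t$ touches a given resource with probability at most $DB/(\theta t)$. Step 2 offers at most $2d$ ways to enlarge $H$. So the expected weight of all continuations of a search, before the factor for time $t$ is charged, is at most its current weight times
$$1+\frac{(e-1)B|H'_t|}{t}+\frac{2ed}{D^3}\cdot\frac{DB|W_t|}{\theta t}\le\exp\Big(\frac{2B|H_t'|+\eta|W_t|}{t}\Big).$$

The expected total weight of all searches from $u$ is therefore at most $1$. With high probability, every completed search from every $u$ has weight at most $m^4$.

Recall that $\sum_{t>t_0}1/t\le3k$. By (3), $3k\eta DdN_0\le1$, so $\sum_t\eta|W_t|/t\le1+|H|$. Also $3\ln D+1\le5h/g$. Hence every completed search satisfies

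$$
\text{total score}\le\frac{5h}{g}|H|+6h|H'|+5\ln m. \tag{8}
$$

**Bounding the number of homes.** Fix $u$. Let $E_j$ be the number of distinct homes of requests in $X_j=X_j(u)$. For $j<0$, let $X_j$ be empty and $E_j=0$. We claim that

$$
E_j\le\max\{20dy,\ 4dE_{j-g}\}. \tag{9}
$$

Suppose $E_j\ge4dE_{j-g}$. For each home $i$ occurring in $X_j$, fix a request $t_i\in X_j$ with that home. By the definition of $X_j$, it is connected to $X_{j-g}$, or directly to $u$, by a chain with at most $g$ requests outside $X_{j-g}$.

Put each of these homes in a set $S$ independently with probability $1/(2d)$. Let $X$ be the union of $X_{j-g}$ and the chains of the homes in $S$. Every request in $X$ touches either $u$ or a resource touched by a later request in $X$.

Consider the search that, at each request of $X$, adds its home to $H$ if the home is new, and also to $H'$ if the home lies in $S$. This is a legal search. Indeed, by induction each request of $X$ touches $W$ when it is reached, and step 3 then adds all the resources it touches.

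The search ends with $H'=S$ and $|H|\le E_{j-g}+g|S|$. Its score is at least
$$\sum_{t>t_0}\max\{a^0_{t,i}:\ i\in S,\ t<t_i\}.$$

A given home in the support of $a_t^0$ is the only member of $S$ in that support with probability at least $\frac1{2d}(1-\frac1{2d})^{d-1}\ge\frac1{4d}$. Each home $i$ is saturated at time $t_i$. So the expected score, over the choice of $S$, is at least $25hE_j/(4d)$.

Taking expectations in (8) gives
$$\frac{25hE_j}{4d}\le\frac{5h}g\Big(\frac{E_j}{4d}+\frac{gE_j}{2d}\Big)+\frac{6hE_j}{2d}+5\ln m\le\frac{24hE_j}{4d}+5\ln m.$$
Thus $E_j\le20d\ln m/h\le20dy$, which proves (9).

By induction, $E_j\le20dy(4d)^{j/g}\le20dy\,2^{j/2}$. By Lemma 3, each resource is the home of at most $N_0$ requests. Since $20dyN_0=N$, the lemma follows. □

### A.2. Proof of Lemma 6

Lemma 3 bounds the number of diverted requests by $mN_0$.

Suppose $K_t$ contains a resource $u$. Every resource in $K_t$ has been loaded by an earlier diverted request, and that request lies in $X_1(u)$. Each request loads at most $d$ resources, so Lemma 4 gives $|K_t|\le2dN$. Request $t$ touches all of $K_t\cup\operatorname{supp}\hat a_t$, and each resource is touched by at most $N$ diverted requests. So $t$ has at most $3dN^2=\Delta$ neighbors.

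It remains to bound $\sigma_t(t)$. Put $\epsilon=D^{-1/2}$. Condition on the past, on the arrival $t$ and on $a_t^0$. These determine the prices and whether $t$ is diverted, while $a_t^1,\dots,a_t^D$ remain independent draws from $\pi_t^t$. A cheap column $a$ is of at least one of two kinds.

- Its full price $v(t)\cdot\hat a$ is below that of every listed column. These columns have mass greater than $\epsilon$ with probability at most $(1-\epsilon)^D$.
- The vector $\hat a$ is positive on a resource of positive price outside $K_t$. Reveal the list one column at a time. The mass of columns that would add a new resource to $K_t$ never increases. If it still exceeds $\epsilon$ at the end, then every draw added a new resource with conditional probability more than $\epsilon$. By (3), $2dN\le\epsilon D/2$. The Chernoff bound then shows that this happens together with $|K_t|\le2dN$ with probability at most $e^{-\epsilon D/8}$.

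So the probability that $|K_t|\le2dN$ and $\sigma_t(t)>2\epsilon$ is at most $2e^{-\sqrt D/8}$. By (3), a union bound over the first $mN_0$ diverted requests completes the proof. □
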